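\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Outlier-Robust Sparse Mean Estimation\\ without Forming the Covariance Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

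\begin{document}
\maketitle

\begin{abstract}
We consider the time needed to estimate a $k$-sparse Gaussian mean in $\R^d$ to error $O(\eps\sqrt{\log(1/\eps)})$ when an adversary replaces an $\eps$-fraction of the samples. Efficient algorithms are believed to need about $k^2/\eps^2$ samples. At that sample size, previous algorithms take time at least $d^2$, and the known subquadratic algorithms use polynomially more samples.

We give an algorithm that attains this error from $N=O(k^2\log(d)/\eps^2)$ samples, for every $k\ge \mathrm{polylog}(d/\eps)$, and whose main cost is multiplying a $(d/k)\times N$ matrix by an $N\times(d/k)$ matrix. With current bounds on matrix multiplication, it runs in time $Nd^{1+o(1)}$, almost linear in the input size, whenever $k\ge d^{0.262}$. For constant $\eps$ and $k\le d^{1/5}$ it runs in time $d^{2+o(1)}/k^2$. We also prove that Statistical Query algorithms need $\Omega(d^2/(k^2\log d))$ queries at this sample size.
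\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background}

Sparsity makes it possible to estimate a high-dimensional mean from far fewer samples than there are coordinates. For clean data this is also computationally easy: one averages the samples and keeps the largest entries. The question in this paper is how much of that speed survives when part of the data is adversarial. We work in the strong contamination model.

\begin{definition}\label{def:adv}
An \emph{$\eps$-corrupted set of $N$ samples} from a distribution $D$ is obtained by drawing $N$ independent points from $D$, after which an adversary who sees them all replaces at most $\eps N$ of them by points of its choice.
\end{definition}

In \emph{robust sparse mean estimation}, $D=\cN(\mu,I)$ for an unknown $k$-sparse $\mu\in\R^d$, and we want to approximate $\mu$ in $\ell_2$-norm. Following the first efficient estimators for the dense problem~\cite{DKKLMS16,LRV16}, Balakrishnan, Du, Li and Singh~\cite{BDLS17} solved the sparse problem by convex programming. Diakonikolas, Karmalkar, Kane, Price and Stewart~\cite[Theorem~1.1]{DKKPS19} replaced the convex programs by an iterative filter. It achieves error $O(\eps\sqrt{\log(1/\eps)})$ with $N=\Ot(k^2\log(d)/\eps^2)$ samples in time $O(\eps N^2d^2)$. There is strong evidence that polynomial time algorithms can improve neither this error nor the quadratic dependence on $k$~\cite{DKS17,BB20}.

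The running time is less well understood. The input has size $Nd$, but the filter inspects all $d^2$ entries of the empirical covariance matrix. Pensia~\cite{Pen24} obtained the first subquadratic algorithm. For an integer $q$, it uses $(k/\eps)^{2q}\log d$ samples and time $d^{1.62+3/q}\,\mathrm{poly}((k/\eps)^q,\log d)$, a bound that is subquadratic only for $q\ge8$. The subquadratic algorithms of Iakovidis and Pensia~\cite{IP26} also need a larger power of $k$ in the sample size. To our knowledge, no algorithm with $\Ot(k^2\log(d)/\eps^2)$ samples was known to run in time $o(d^2)$. Nearly linear time, posed as Question~1 in~\cite{Pen24}, was known only through dense estimators, which ignore sparsity and need $N\ge d$.

\subsection{Our Results and Techniques}

We show that the covariance matrix can be subsampled without increasing the sample size or the error. Let $\MM(n_1,n_2,n_3)$ be the time to multiply an $n_1\times n_2$ matrix by an $n_2\times n_3$ matrix, with dimensions rounded up. From now on $\Ot(\cdot)$ hides powers of $\log(d/\eps)$.

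\begin{theorem}[Robust Sparse Mean Estimation]\label{thm:main}
There are absolute constants $C,\eps_0>0$ with the following property. Let $0<\eps<\eps_0$ and $\ln^C(d/\eps)\le k\le d$. There is a randomized algorithm that takes $k$, $\eps$ and an $\eps$-corrupted set of
\[
N=\Theta\left(\frac{k^2\log d}{\eps^2\log^2(1/\eps)}\right)
\]
samples from $\cN(\mu,I)$, where $\mu\in\R^d$ is $k$-sparse, and with probability at least $0.99$ outputs $\widehat\mu$ with $\|\widehat\mu-\mu\|_2=O(\eps\sqrt{\log(1/\eps)})$. Its running time is
\begin{equation}\label{eq:time}
\Ot\Big(\MM(d/k,\,N,\,d/k)+\max_{1\le R\le k}R\cdot\MM(k/R,\,N,\,d/R)\Big).
\end{equation}
\end{theorem}

A smaller $k$ can be raised to $\ln^C(d/\eps)$ at a polylogarithmic cost in samples. With schoolbook multiplication, \eqref{eq:time} is $\Ot(Nd^2/k^2+Ndk)$, compared with $Nd^2$ for a single iteration of the filter in~\cite{DKKPS19}. Fast rectangular multiplication~\cite{Ope26,Uzn26} gives the following.

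\begin{corollary}\label{cor:main}
Fix $\zeta>0$ and let $\kappa_0=1/(1+2\sqrt2)<0.262$. The algorithm of Theorem~\ref{thm:main} can be implemented in time $\Ot(Nd^{1+\zeta}+\MM(d/k,N,d/k))$. In particular:
\begin{itemize}
\item[(i)] If $k\ge d^{\kappa_0}$, the time is $\Ot(Nd^{1+\zeta})$.
\item[(ii)] If $\eps$ is constant and $k=d^\kappa$ for a fixed $\kappa>0$, the time is $\Ot(d^{f(\kappa)+\zeta})$, where
\[
f(\kappa)=\begin{cases}
2-2\kappa, & \kappa\le 1/5,\\
1+\kappa+(1-\kappa)^2/(8\kappa), & 1/5\le\kappa\le\kappa_0,\\
1+2\kappa, & \kappa\ge\kappa_0.
\end{cases}
\]
\end{itemize}
\end{corollary}

Thus, for constant $\eps$, the time is truly subquadratic for every fixed $0<\kappa<1/2$. It initially \emph{decreases} as $k$ grows. By raising $k$ to $d^{\kappa_0}$, we also find that every $k\le d^{\kappa_0}$ can be handled with $O(d^{0.523})$ samples in time $O(d^{1.523})$.

One would most like almost linear time for every $k$ at this sample size. We do not achieve that, and our second result shows that no Statistical Query (SQ) algorithm does. The oracle $\mathrm{VSTAT}(N)$, defined in Section~\ref{sec:sq}, models access to $N$ samples.

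\begin{theorem}[Query Lower Bound]\label{thm:sq}
Let $0<\eps\le1/4$, $\eps\le\Delta\le1$, and $100(\Delta/\eps)^2\ln(1/\eps)\le k\le d$. Consider a randomized algorithm that makes at most $q$ queries to $\mathrm{VSTAT}(N)$ for a distribution $D$. Suppose that whenever $\dtv(D,\cN(\mu,I))\le\eps$ for a $k$-sparse $\mu$, it outputs $\widehat\mu$ with $\|\widehat\mu-\mu\|_2<\Delta$ with probability at least $2/3$. Then $q\ge \eps^2d^2/(48N\Delta^4)$.
\end{theorem}

For the error and sample size of Theorem~\ref{thm:main}, this gives $q=\Omega(d^2/(k^2\log d))$. For constant $\eps$ and $k=d^\kappa$, the bound exceeds the input size polynomially when $\kappa<1/4$. The exponent $f(\kappa)$ is within $1/32$ of $\max\{2-2\kappa,1+2\kappa\}$, and equals it outside the interval $(1/5,\kappa_0)$.

Theorem~\ref{thm:sq} concerns a restricted model. Our algorithm reads $\Ot(d^2/k^2+dk)$ bilinear forms of empirical covariances, but it handles samples in pairs and is not literally an SQ algorithm. The algorithm of~\cite{Pen24} is not one either. For polylogarithmic $k$ and $1/\eps$ it remains much faster than ours, at its larger sample size.

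The proof of Theorem~\ref{thm:main} has two main ingredients. The first is a multiscale filter whose expected cost is proportional to the number of points it removes. The second is a way to find the support of $\mu$ from a few rows of several partially filtered covariance matrices, none of which is ever certified to be clean.

\subsection{Related Work}

The closest works are~\cite{DKKPS19,Pen24,IP26}. Filtering with a quadratic polynomial supported on large covariance entries is due to~\cite{DKKPS19}. Pensia~\cite{Pen24} samples entries at random to build such a filter when large entries are abundant, and otherwise uses Valiant's correlation detection~\cite{Val15}. Iakovidis and Pensia~\cite{IP26} search neighborhoods in the graph of large entries. They treat much broader distribution families, in time $\Ot(d^2k^{O(\log k)}/\eps^{O(1)})$ with $O(k^2\log(d)/\eps^2)$ subgaussian samples. That sample size for Gaussians appears in~\cite{CDG22}. Nearly linear time dense estimators are given in~\cite{CDG19,DHL19,DKPP22}, and we use the last of these as a black box.

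Several of our tools come from elsewhere. Finding seeds in a subsample and then expanding them is how planted cliques are found with few queries~\cite{RS20,MAC20}. Filtering on differences of samples is used in~\cite{DKKPP22}. Frames that spread out every vector can be built from restricted isometries, as in~\cite{LV10}. Our selection of rows resembles length-squared sampling~\cite{FKV04}, and our repeated cleaning is a form of boosting in the spirit of~\cite{Imp95}. The lower bound uses the second moment method of~\cite{FGRVX17}. Earlier SQ bounds for this problem~\cite{DKS17} concern sample sizes below $k^2$. A quadratic memory--sample tradeoff for detecting correlations appears in~\cite{DS18}.

\subsection{Paper Organization}

Section~\ref{sec:overview} explains the algorithm informally, and Section~\ref{sec:prelim} fixes notation and tools. Section~\ref{sec:mean} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and Section~\ref{sec:sq} proves Theorem~\ref{thm:sq}. The concentration bounds for the clean samples are proved in Appendix~\ref{app:good}.

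\section{Algorithms}\label{sec:overview}

In this overview $\eps$ is constant and logarithmic factors are ignored, so $N\approx k^2$. It suffices to find about $k^2$ coordinates that carry almost all of $\mu$, since a dense estimator can then be run on them.

\paragraph{Seeds.}
Let $A$ be the empirical covariance minus the identity. Call an entry of $A$ heavy if it exceeds a threshold $\tau\approx 1/k$, which is above the sampling noise. If the outliers hide part of $\mu$ from the empirical mean, then $A$ has a large eigenvalue on the hidden coordinates. In the simplest case these coordinates form a $k$-clique of heavy entries. A random $(d/k)\times(d/k)$ submatrix meets the clique and reveals one of its rows, which we call a seed. Computing that row in full reveals the clique.

The hidden part may instead occupy a few coordinates, which random sampling would miss. We therefore index rows and columns by a redundant dictionary, in which a large entry is spread over many moderate ones.

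\paragraph{A Multiscale Filter.}
The adversary can create decoy rows, and we can afford to compute only about $k$ rows in full. If there are more than $k$ seeds, they contain $k^2$ heavy entries, which is enough to build a quadratic filter. However, one filtering step may remove only a $1/R$ fraction of the outliers, for $R$ as large as $k$, and doing so can uncover new decoys. Repeating an expensive step $R$ times would erase our savings.

Such a step makes little progress only if the outliers responsible have scores $R$ times larger than usual. Those outliers are visible to a test with $R$ times fewer rows and $R$ times fewer columns. We run this cheaper test $R$ times as often. A convexity argument shows that, as long as heavy rows are common, some scale removes points at the required rate.

\paragraph{Snapshots.}
Searching for new candidate rows after every step would still be too slow. We instead produce polylogarithmically many filtered sets, called snapshots. Each is aimed at the rows that were often heavy in earlier snapshots. In the end only about $k^2$ rows are heavy in more than a few snapshots, so a random sample of $d/k$ rows contains about $k$ of them. Decoys can come and go, but a hidden part of $\mu$ forces a large eigenvalue in \emph{every} snapshot. This lets us show that expanding the persistent rows finds all of $\mu$ except a part of norm $O(\eps\sqrt{\log(1/\eps)})$.

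\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic Notation.}
For $V\subseteq[d]$, we write $y_V$ for the restriction of a vector $y$ to $V$, and $A_V$ for the principal submatrix of $A$ on $V$. The spectral and Frobenius norms are $\|\cdot\|_2$ and $\|\cdot\|_F$, while $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise. Let $z_+=\max\{z,0\}$. Time is measured on a real RAM that can draw uniform integers and standard Gaussians. The cost $\MM$ includes reading the input and writing the output.

\paragraph{Known Results.}
Points $y_1,\dots,y_N\in\R^r$ are \emph{$(\eps',\delta')$-stable} with respect to $\mu'$ if, for all weights in $[0,1]$ of total at least $(1-\eps')N$, the weighted average of $y_i-\mu'$ has norm at most $\delta'$, and the weighted average of $(y_i-\mu')(y_i-\mu')^T-I$ has spectral norm at most $\delta'^2/\eps'$.

\begin{fact}[{\cite[Lemma 2.11 and Theorem 3.2]{DKPP22}}]\label{fact:dense}
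There is a constant $C_0\ge5$ such that the following hold for all sufficiently small $\eps$. Let $y_1,\dots,y_N\in\R^r$ be $(C_0\eps,\delta')$-stable with respect to $\mu'$, where $\delta'\ge C_0\eps$.
\begin{itemize}
\item[(a)] Suppose a distribution is within total variation distance $C_0\eps$ of the uniform distribution on these points, and its covariance has spectral norm at most $1+t$, with $t\ge0$. Then its mean is within $O(\delta'+\sqrt{\eps t})$ of $\mu'$.
\item[(b)] Given $\eps$, $\delta'$ and the points with any $\eps N$ of them replaced, an algorithm running in time $Nr\,\mathrm{polylog}(Nr/\eps)$ estimates $\mu'$ to within $O(\delta')$ with probability at least $0.999$.
\end{itemize}
\end{fact}

\begin{fact}[{\cite{RV08}, in the form of \cite[Theorem 12.31]{FR13}}]\label{fact:rip}
Let $\mathsf H$ be an $M\times M$ orthogonal matrix with entries $\pm M^{-1/2}$, and let $i_1,\dots,i_l$ be independent and uniform in $[M]$. If $l\ge C'r\ln^4M$ for a suitable absolute constant $C'$, then with probability at least $1-M^{-\ln^3M}$, every $r$-sparse $z$ satisfies $\sum_{j\le l}(\mathsf Hz)_{i_j}^2\le\frac{3l}{2M}\|z\|_2^2$.
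\end{fact}

\begin{fact}[{\cite[Theorem 1.1 and Corollary 1.2]{Uzn26}, extending \cite{Ope26}}]\label{fact:mm}
Fix $t\ge1/2$ and $\zeta>0$. Over the reals, $\MM(x,x^t,x)=O(x^{1+t+1/(4t)+\zeta})$, and the same holds for any ordering of the three dimensions. In particular, $\MM(x,x^2,x^2)=O(x^{4+\zeta})$.
\end{fact}

Fact~\ref{fact:mm} is needed only for Corollary~\ref{cor:main}.

\paragraph{Parameters.}
We may assume that $k$ and $d$ are powers of two, by increasing $k$ and appending independent standard Gaussian coordinates. Set
\[
\lambda=\eps\ln(1/\eps),\qquad \delta=\eps\sqrt{\ln(1/\eps)},\qquad N=2\lceil C_2k^2\ln(d)/\lambda^2\rceil,
\]
where $C_2\ge1$ is a large constant. Since $\lambda^2\le\eps$, we have $\eps N\ge k^2\ln d$. Let $L$ be the least power of two with $L\ge100\ln(Nd)$, so that $L=\Theta(\log(d/\eps))$. By the choice of $C$ and $\eps_0$ in Theorem~\ref{thm:main}, we may assume that $L$ exceeds any given constant and that $k\ge L^{40}$. Define
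\[
\Lambda=L^5,\quad T=L^7,\quad \gamma=L^{-9},\quad a=kL^{25},\quad c=\frac{k}{L^{12}},\quad K=\frac{k^2}{L^2},\quad \tau=\frac{300C_1\lambda}{k}.
\]
Here $C_1\ge1$ is the absolute constant in Definition~\ref{def:good}. Note that $K\ge2a$.

\paragraph{The Dictionary.}
The dictionary is built from the following matrices.

\begin{lemma}\label{lem:frame}
There is a randomized construction of matrices $Q_b$, for $b=1,2,4,\dots,k$, that has the following properties with probability at least $0.999$. We have $Q_1=(1)$. Each $Q_b$ has $b$ orthonormal columns and either $b$ or $4b$ rows, and $Q_b$ and $Q_b^T$ can be applied in time $\Ot(b)$. For every matrix $Y$ with $b$ rows, at least $b/\Lambda$ rows of $Q_bY$ have norm at least $\|Y\|_F/(4\sqrt b)$.
\end{lemma}
\begin{proof}
For $b\le\Lambda$ take the identity, since one row of $Y$ has norm at least $\|Y\|_F/\sqrt b$.

For $b>\Lambda$, let $\mathsf H$ be the orthogonal Walsh--Hadamard matrix of order $4b$, and draw $2b$ of its rows independently. Fewer than $b$ of them are distinct with probability at most $\binom{4b}{b}4^{-2b}\le(e/4)^b$. Take $b$ distinct sampled rows as the columns of $Q_b$.

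Apply Fact~\ref{fact:rip} with $r=b/\Lambda$. It shows that any $r$ rows of $Q_b$ form a matrix of squared spectral norm at most $3/4$. Hence the $r$ longest rows of $Q_bY$ carry at most three quarters of $\|Q_bY\|_F^2=\|Y\|_F^2$. One of the other rows therefore has squared norm at least $\|Y\|_F^2/(16b)$, and so do the $r$ longest. The failure probabilities sum to at most $0.001$ because $\Lambda$ is large.
\end{proof}

A \emph{block} is a dyadic interval $B\subseteq[d]$ of size at most $k$. The \emph{atoms of $B$} are the rows of $Q_{|B|}$, regarded as vectors in $\R^d$ supported on $B$. The dictionary $\cD$ consists of all atoms, labeled by block and row. Atoms have norm at most $1$, and every coordinate vector $e_j$ is an atom. The size $n=|\cD|$ is a multiple of $d$, with $d\le n\le\min\{dL,d^2\}$. Put $m=n/c=nL^{12}/k$. A \emph{batch} is a uniformly random sequence of $m$ distinct atoms.

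\paragraph{Samples, Pairs and Neighbors.}
The algorithm first shuffles its input. We can then write the input as $x_1,\dots,x_N$, where $X_1,\dots,X_N$ are independent samples from $\cN(\mu,I)$ and $x_i=X_i$ for all but at most $\eps N$ indices, the \emph{outliers}. For $S\subseteq[N]$, let $\mu_S$ be the mean of $(x_i)_{i\in S}$. For a pair $p=\{i,i'\}$, let
\[
\psi_p=\tfrac12(x_i-x_{i'})(x_i-x_{i'})^T-I,\qquad A_S=\binom{|S|}{2}^{-1}\sum_{p\subseteq S}\psi_p .
\]
Thus $A_S+I$ is the unbiased sample covariance of $S$. Define $\psi_p^*$ and $A^*$ in the same way from $X_1,\dots,X_N$, with $S=[N]$. A pair is \emph{clean} if it contains no outlier, in which case $\psi_p=\psi_p^*$.

Fix the round-robin partition of all pairs from $[N]$ into $N-1$ perfect matchings. ``Matching'' always means one of these, and $\cM[S]$ denotes the pairs of a matching $\cM$ that lie in $S$.

Atoms $u,u'$, possibly equal, are \emph{$S$-neighbors} if $|u^TA_Su'|\ge\tau$. Let $\pi_S(u)$ be the probability that a batch contains an $S$-neighbor of $u$. For $P\subseteq\cD$, let $\pi_S(P)$ be the average of $\pi_S(u)$ over $u\in P$. Finally, for $\beta\in\R^{\cD\times\cD}$ and a $d\times d$ matrix $A$, write
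\[
\beta[A]=\sum_{u,u'\in\cD}\beta(u,u')\,u^TAu'.
\]

\section{Robust Sparse Mean Estimation}\label{sec:mean}

If $d\le k^2/L$, we apply Fact~\ref{fact:dense}(b) to all coordinates. Otherwise $K\le d\le n$, and we run Algorithm~\ref{alg:main}, which calls Algorithm~\ref{alg:clean}. The filter uses scales $s=0,\dots,s^*$, where $2^{s^*}=c$, with parameters
\[
\theta_s=\frac{6C_12^s\ln(1/\eps)}{k},\qquad \nu_s=\min\{2^{s/2},L^{13}\},\qquad g_s=\frac{\eps N}{2^s\nu_s}.
\]
Note that $s^*<L$, $\nu_{s^*}=L^{13}$ and $\sum_s1/\nu_s\le4$. The constant $C_3$ is fixed in~\eqref{eq:cert} below. The functions $h_t,H_t$ and the sets they define are never tabulated. We evaluate them only at the atoms that we sample.

\begin{algorithm}[t]
\caption{Robust Sparse Mean Estimation via Seeds and Snapshots}\label{alg:main}
\begin{algorithmic}[1]
\State Shuffle the samples, construct $\cD$, and compute $u\cdot x_i$ for all $u\in\cD$ and $i\in[N]$.
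\State Let $S_0$ be the set of $i$ such that, for every atom $u$, the value $u\cdot x_i$ is within $2\sqrt L$ of the median of $u\cdot x_1,\dots,u\cdot x_N$.
\State Fix any set $P^\circ$ of $K$ atoms, and let $H_0\equiv0$.
\For{$t=1,\dots,T$}
\State Let $P^{(\ell)}=P^\circ\cup\{u:H_{t-1}(u)\ge\ell\}$ for $0\le\ell<L$.
\State $S_t\gets\textsc{Clean}(S_0,P^{(0)},\dots,P^{(L-1)})$.
\State Draw a batch $\cC_t$. Let $h_t(u)=1$ if $\cC_t$ contains an $S_t$-neighbor of $u$, and $h_t(u)=0$ otherwise. Let $H_t=H_{t-1}+h_t$.
\EndFor
\State Let $F=\{u:H_T(u)\ge L\}$.
\For{$t=1,\dots,T$}
\State Draw $m$ independent \emph{probes} $(u,u')$, with $u'$ uniform in $\cD$ and $u$ uniform among the atoms of the block of $u'$. If $u\in F$, call $u'$ a \emph{seed} of round $t$.
\State Call $j\in[d]$ \emph{reached} in round $t$ if $e_j$ is an $S_t$-neighbor of a seed of round $t$.
\State \emph{Nominate} $j$ in round $t$ if it is reached or if $|(\mu_{S_t})_j|>C_3\delta/\sqrt k$.
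\EndFor
\State Let $U$ be the set of coordinates nominated in at least $T/4$ rounds.
\State \Return the estimate of Fact~\ref{fact:dense}(b) for $(x_1)_U,\dots,(x_N)_U$, extended by zeros.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{The Multiscale Filter $\textsc{Clean}(S_0,P^{(0)},\dots,P^{(L-1)})$}\label{alg:clean}
\begin{algorithmic}[1]
\State Let $S\gets S_0$ and $Z=kL^{10}$. Choose $z$ uniformly from $\{0,\dots,Z-1\}$.
\For{$z$ steps}
\State Choose $\ell$ uniformly from $\{0,\dots,L-1\}$, and a scale $s$ with probability $2^s/(2c-1)$.
\State Draw a uniformly random sequence of $a/2^s$ distinct atoms of $P^{(\ell)}$, called \emph{rows}.
\State Draw a uniformly random sequence of $n/2^s$ distinct atoms of $\cD$, and cut it into $c/2^s$ batches.
\State Let $\beta\gets0$. For each row $u$ and each batch that contains an $S$-neighbor of $u$, let $u'$ be the first such neighbor and set $\beta(u,u')\gets \frac{4^s}{ac}\,\mathrm{sign}(u^TA_Su')$.
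\State Let $w=\|\beta\|_1+\gamma$. Choose a uniformly random matching $\cM$, and \emph{flag} every $p\in\cM[S]$ with $\beta[\psi_p]>\theta_sw$.
\If{at least $g_s$ pairs are flagged} delete both members of every flagged pair from $S$.
\EndIf
\EndFor
\State \Return $S$.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}}

We first isolate the properties of the clean samples that the analysis needs.

\begin{definition}\label{def:good}
The sequence $X_1,\dots,X_N$ is \emph{good} if the following hold.
\begin{itemize}
\item[(i)] $|u\cdot(X_i-\mu)|\le\sqrt L$ for all $u\in\cD$ and $i\in[N]$.
\item[(ii)] $|u^TA^*u'|\le\lambda/k$ for all $u,u'\in\cD$.
\item[(iii)] For every matching $\cM$, every $W\subseteq\cM$ of size $g\ge1$, every integer $1\le r\le k^2$, and every $\beta\in\R^{\cD\times\cD}$,
\[
\Big|\sum_{p\in W}\beta[\psi^*_p]\Big|\le\frac{C_1}{\sqrt r}\Big(r\ln d+g\ln\frac{eN}{g}\Big)\big(\|\beta\|_1+L^2r\|\beta\|_\infty\big).
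\]
\item[(iv)] For every $V\subseteq[d]$ with $|V|\le k^2/L$, the points $(X_i)_V$ are $(C_0\eps,O(\delta))$-stable with respect to $\mu_V$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:good}
For suitable absolute constants and any fixed dictionary as above, $X_1,\dots,X_N$ is good with probability at least $0.999$.
\end{lemma}

The proof is in Appendix~\ref{app:good}. For the rest of this section we fix a dictionary satisfying Lemma~\ref{lem:frame}, a good sequence, and the corruptions. All probabilities refer to the remaining choices of the algorithm. The theorem reduces to the following statement.

\begin{proposition}\label{prop:screen}
Suppose $d>k^2/L$. With probability at least $0.997$, the set $U$ in Algorithm~\ref{alg:main} satisfies $|U|\le k^2/L$ and $\|\mu_{[d]\setminus U}\|_2=O(\delta)$. The expected time to compute $U$ is at most~\eqref{eq:time}.
\end{proposition}

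Indeed, condition (iv) holds for all small coordinate sets at once, so it applies to $U$ although $U$ depends on the data. Fact~\ref{fact:dense}(b) then estimates $\mu_U$ to within $O(\delta)$ in time $\Ot(Nd)$. The same argument with $U=[d]$ handles the case $d\le k^2/L$. To obtain a worst-case time bound, we abort if the time exceeds $1000$ times the bound on its expectation, or if $S$ ever has fewer than two elements. The total failure probability is at most $0.01$. It remains to prove Proposition~\ref{prop:screen}.

\subsection{Analysis of the Filter}

By condition (i), the median of $u\cdot x_1,\dots,u\cdot x_N$ is within $\sqrt L$ of $u\cdot\mu$. Hence only outliers are missing from $S_0$. The definition of $S_0$ also gives
\begin{equation}\label{eq:bounded}
|u^T\psi_pu'|\le 8L+1\le 9L\qquad\text{for all } p\subseteq S_0 \text{ and } u,u'\in\cD.
\end{equation}

We call the array $\beta$ built at scale $s$ a \emph{test}. Rows are distinct and batches are disjoint, so no entry is set twice. Therefore $\|\beta\|_1\le1$, $\|\beta\|_\infty\le4^s/(ac)$ and $\beta[A_S]\ge\tau\|\beta\|_1$. Let
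\[
r_s=\big(k(s+1)/2^s\big)^2,
\]
which is an integer in $[1,k^2]$. Since $ac=k^2L^{13}$ and $s+1\le L$, every test at scale $s$ satisfies
\begin{equation}\label{eq:flat}
\|\beta\|_1+L^2r_s\|\beta\|_\infty\le\|\beta\|_1+\gamma=w\le2 .
\end{equation}
We first show that the filter does not remove too many points.

\begin{lemma}\label{lem:safe}
A step at scale $s$ flags fewer than $g_s/2$ clean pairs. Consequently, over any number of steps, at most $2\eps N$ pairs are deleted and $|S|\ge(1-4\eps)N$.
\end{lemma}
\begin{proof}
Suppose that $g=\lceil g_s/2\rceil$ clean pairs are flagged. Apply condition (iii) to them with $r=r_s$, use~\eqref{eq:flat}, and divide by $gw$. This gives
\[
\theta_s<C_1\left(\frac{\sqrt{r_s}\,\ln d}{g}+\frac{\ln(eN/g)}{\sqrt{r_s}}\right).
\]
Since $\eps N\ge k^2\ln d$, the first term in parentheses is at most $2(s+1)\nu_s/k$. This is at most $3\cdot2^s/k$, because $s+1\le\frac32 2^{s/2}$. Also
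\[
\ln(eN/g)\le\ln(2e\,2^{3s/2}/\eps)\le3(s+1)\ln(1/\eps),
\]
so the second term is at most $3\cdot2^s\ln(1/\eps)/k$. The right-hand side is then at most $\theta_s$, a contradiction.

Thus, whenever pairs are deleted, more than half of them contain an outlier. Each deleted outlier accounts for at most two deleted pairs, or four deleted points. As $[N]\setminus S_0$ contains only outliers, both bounds follow.
\end{proof}

The next lemma is the core of the analysis. If many atoms of $P$ have neighbors, then a step deletes many pairs in expectation.

\begin{lemma}\label{lem:progress}
Fix the current set $S$ and the chosen set $P=P^{(\ell)}$. Let $D$ be the expected number of pairs deleted in the step. Then
\[
\pi_S(P)\le\gamma+\frac{kL}{\eps N}\,D .
\]
\end{lemma}
\begin{proof}
Let $\beta_s$ be a random test at scale $s$, and let $w_s=\|\beta_s\|_1+\gamma$. Write $\pi=\pi_S(P)$. At every scale, $\E\|\beta_s\|_1=\pi$. Let $D_s$ be the expected number of deleted pairs at scale $s$, so that $\sum_s2^sD_s\le2cD$. Define
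\[
M=\frac{C_1\lambda N}{k},\qquad
\Gamma_s(\theta)=\E\sum_{p\in\cM[S]}\big(\beta_s[\psi_p]-\theta w_s\big)_+ ,
\]
where the expectation is over $\beta_s$ and the independent matching $\cM$.

We begin with a lower bound on $\Gamma_0(\theta_0)$. Fix a test $\beta$ at scale $0$. For a matching $\cM$, let $W$ consist of its pairs that contain an outlier or an index outside $S$. By Lemma~\ref{lem:safe}, $|W|\le5\eps N$. We have
\[
\sum_{p\in\cM[S]}\beta[\psi_p]=\sum_{p\in\cM}\beta[\psi^*_p]-\sum_{p\in W}\beta[\psi^*_p]+\sum_{p\in\cM[S],\ p\text{ not clean}}\beta[\psi_p].
\]
Average this identity over $\cM$. Each pair lies in exactly one matching, so the left-hand side becomes
\[
\frac{1}{N-1}\binom{|S|}{2}\beta[A_S]\ge \frac N3\tau\|\beta\|_1=100M\|\beta\|_1 .
\]
The first sum on the right averages to $\frac N2\beta[A^*]$, which is at most $Mw$ by condition (ii). By condition (iii) with $r=r_0=k^2$ and~\eqref{eq:flat}, the second has absolute value at most
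\[
\frac{C_1}{k}\Big(k^2\ln d+5\eps N\ln\frac{e}{5\eps}\Big)w\le6Mw .
\]
The third has at most $\eps N$ terms, and $\eps N\theta_0=6M$. It is therefore at most $6Mw+\sum_{p\in\cM[S]}(\beta[\psi_p]-\theta_0w)_+$. Taking the expectation over $\beta$ gives
\begin{equation}\label{eq:lower}
100M\pi\le13M(\pi+\gamma)+\Gamma_0(\theta_0).
\end{equation}

Next we compare consecutive scales. Let $s<s^*$, and split both the rows and the batches of $\beta_s$ into two halves. This writes $\beta_s$ as the average of four tests, each distributed as $\beta_{s+1}$. Their supports are disjoint, so $w_s$ is the average of their values of $w$. Convexity of $z\mapsto z_+$ now yields
\[
\Gamma_s(\theta)\le\Gamma_{s+1}(\theta)\qquad\text{for every }\theta .
\]
Let $\phi_s$ be the number of flagged pairs at scale $s$. Either $\phi_s<g_s$, or all $\phi_s$ pairs are deleted. Hence $\E[w_s\phi_s]\le(\pi+\gamma)g_s+2D_s$. Raising the threshold from $\theta_s$ to $2\theta_s=\theta_{s+1}$ lowers the contribution of each flagged pair by at most $\theta_sw_s$, so
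\[
\Gamma_s(\theta_s)\le\Gamma_{s+1}(\theta_{s+1})+\theta_s\big((\pi+\gamma)g_s+2D_s\big)\qquad(s<s^*).
\]
At the last scale, \eqref{eq:bounded} gives $\Gamma_{s^*}(\theta_{s^*})\le9L\big((\pi+\gamma)g_{s^*}+2D_{s^*}\big)$.

The parameters satisfy
\[
\theta_sg_s=\frac{6M}{\nu_s},\qquad 9Lg_{s^*}=\frac{9\eps N}{k}\le9M,\qquad \theta_s=\frac{6M2^s}{\eps N},\qquad 9L\le\frac{9L^{13}M2^{s^*}}{\eps N}.
\]
Summing over the scales and using $\sum_s1/\nu_s\le4$, we get
\[
\Gamma_0(\theta_0)\le33M(\pi+\gamma)+\frac{18L^{13}M}{\eps N}\sum_s2^sD_s .
\]
With~\eqref{eq:lower}, this gives $54\pi\le46\gamma+36cL^{13}D/(\eps N)$. The lemma follows because $cL^{13}=kL$.
\end{proof}

\begin{corollary}\label{cor:clean}
For each $\ell$, the output $S$ of \textsc{Clean} satisfies $\E\,\pi_S(P^{(\ell)})\le1/(2T)$.
\end{corollary}
\begin{proof}
Imagine executing all $Z$ steps. The output is distributed as the current set at the start of a uniformly random step. Average Lemma~\ref{lem:progress} over the steps and over $\ell$. At most $2\eps N$ pairs are deleted in total, so
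\[
\frac1L\sum_\ell\E\,\pi_S(P^{(\ell)})\le\gamma+\frac{2kL}{Z}=3\gamma .
\]
Each summand is therefore at most $3\gamma L\le1/(2T)$.
\end{proof}

It follows that few atoms have neighbors in many of the batches $\cC_t$.

\begin{lemma}\label{lem:persistent}
$\E|F|\le2K$.
\end{lemma}
\begin{proof}
Let $P_{t,\ell}=\{u:H_t(u)\ge\ell\}$. An atom of $P_{t,\ell+1}\setminus P_{t-1,\ell+1}$ lies in $P_{t-1,\ell}$ and has $h_t(u)=1$. The batch $\cC_t$ is drawn after $S_t$. So, for $\ell<L$, Corollary~\ref{cor:clean} bounds the expected number of such atoms, given the earlier rounds, by $(|P_{t-1,\ell}|+K)/(2T)$. Summing over $t$ and using $P_{t-1,\ell}\subseteq P_{T,\ell}$ gives
\[
\E|P_{T,\ell+1}|\le\tfrac12\big(\E|P_{T,\ell}|+K\big).
\]
Hence $\E|F|=\E|P_{T,L}|\le2^{-L}n+K\le2K$.
\end{proof}

\subsection{Finding the Support}

We need three deterministic lemmas. The first is a stopping-time argument of Calder\'on--Zygmund type.

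\begin{lemma}\label{lem:blocks}
Let $v\in\R_{\ge0}^d$ be $k$-sparse with $\sum_iv_i\ge3k\sigma^2$, where $\sigma>0$. Then there are disjoint blocks of total size at least $k$, each satisfying $\sum_{i\in B}v_i\ge\sigma^2|B|$.
\end{lemma}
\begin{proof}
Call a block \emph{full} if it satisfies the last inequality. If a block of size $k$ is full, we are done. Otherwise consider the maximal full blocks, which are disjoint. Each has a parent that is not full, so its mass is less than $2\sigma^2|B|$. Every uncovered coordinate has $v_i<\sigma^2$. Thus $3k\sigma^2\le k\sigma^2+2\sigma^2\sum_B|B|$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $u$ be an atom. If $\|(A_Su)_V\|_2\ge7\sqrt k\,\tau$ for some $V$ with $|V|\le k$, then $u$ has at least $k/\Lambda$ $S$-neighbors.
\end{lemma}
\begin{proof}
Let $y=A_Su$. Apply Lemma~\ref{lem:blocks} with $\sigma=4\tau$ and $v_i=y_i^2$ on $V$. Each resulting block has $\|y_B\|_2\ge4\tau\sqrt{|B|}$. By Lemma~\ref{lem:frame}, at least $|B|/\Lambda$ of its atoms $u'$ satisfy $|u'\cdot y|\ge\tau$.
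\end{proof}

The third lemma explains why a large eigenvalue can be found by expanding sampled rows.

\begin{lemma}\label{lem:norm}
Let $A$ be a matrix with at most $k$ columns whose $i$-th row has norm at most $\rho_i$. Then
\[
\|A\|_2^2\le4\max_j\sum_i\min\{\rho_i^2,\,kA_{ij}^2\}.
\]
\end{lemma}
\begin{proof}
Let $\xi$ be the maximum. Write $i\sim j$ if $kA_{ij}^2\ge\rho_i^2$. Decompose $A=A'+A''$, where $A'$ keeps the entries with $i\sim j$. For a unit vector $y$, Cauchy--Schwarz gives
\[
\|A'y\|_2^2\le\sum_i\rho_i^2\sum_{j:\,i\sim j}y_j^2=\sum_jy_j^2\sum_{i:\,i\sim j}\rho_i^2\le\xi .
\]
Each column of $A''$ has squared norm at most $\xi/k$, so $\|A''\|_F^2\le\xi$. The triangle inequality completes the proof.
\end{proof}

We now return to the algorithm. Write $A_t=A_{S_t}$, and let $J$ be the support of $\mu$. By Lemma~\ref{lem:safe}, the uniform distribution on $(x_i)_{i\in S_t}$ is within total variation distance $5\eps$ of the uniform distribution on $X_1,\dots,X_N$. Its covariance is at most $I+A_t$ in the semidefinite order. Since $k\tau=O(\lambda)$ and $\eps\lambda=\delta^2$, condition (iv) and Fact~\ref{fact:dense}(a) give an absolute constant $C_3$ such that
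\begin{equation}\label{eq:cert}
|V|\le k\ \text{ and }\ \|(A_t)_V\|_2\le280k\tau\quad\Longrightarrow\quad\|(\mu_{S_t}-\mu)_V\|_2\le C_3\delta .
\end{equation}

For $i\in J$, let $\rho_{i,t}=\|(A_te_i)_J\|_2$, and let $\bar\rho_i$ be the $(T/4)$-th largest of $\rho_{i,1},\dots,\rho_{i,T}$. Put $\sigma=80\sqrt k\,\tau$. The next lemma collects the random events that we need.

\begin{lemma}\label{lem:events}
With probability at least $0.997$, all of the following hold.
\begin{itemize}
\item[(a)] $|F|\le1000K$.
\item[(b)] For every $t$, every atom $u$ with at least $k/\Lambda$ $S_t$-neighbors has $h_t(u)=1$.
\item[(c)] Every $j\in[d]$ is reached in at most $H_T(e_j)+T/10$ rounds.
\item[(d)] For every $t$, round $t$ reaches every $j\in J$ that satisfies
\begin{equation}\label{eq:reach}
\sum_{i\in J}\min\{\bar\rho_i^{\,2},\,k(A_t)_{ij}^2\}\ge3k\sigma^2 .
\end{equation}
\end{itemize}
\end{lemma}
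\begin{proof}
By Lemma~\ref{lem:persistent}, (a) fails with probability at most $0.002$. A batch misses a given set of $k/\Lambda$ atoms with probability at most $\exp(-mk/(\Lambda n))=e^{-L^7}$. So (b) fails with probability at most $Tne^{-L^7}$.

For (c), fix $j$. The variables $h_t(e_j)-\pi_{S_t}(e_j)$ are bounded martingale differences. By Azuma's inequality, $\sum_t\pi_{S_t}(e_j)\le H_T(e_j)+T/20$ except with probability $e^{-\Omega(T)}$. Now condition on the first loop of Algorithm~\ref{alg:main}. The probes of different rounds are independent. Round $t$ reaches $j$ with probability at most $\pi_{S_t}(e_j)$, because $m$ independent atoms hit a fixed set no more often than $m$ distinct ones. Hoeffding's inequality and a union bound over $j$ show that (c) fails with probability at most $de^{-\Omega(T)}$.

For (d), condition on an outcome of the first loop that satisfies (b). Fix $t$ and $j$ satisfying~\eqref{eq:reach}. Applying Lemma~\ref{lem:blocks} to the summands in~\eqref{eq:reach} gives disjoint blocks $B$, of total size at least $k$, each with
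\[
\|(A_te_j)_B\|_2^2\ge\frac{\sigma^2|B|}{k}
\qquad\text{and}\qquad
\bar R:=\sum_{i\in B\cap J}\bar\rho_i^{\,2}\ge\sigma^2|B| .
\]
Fix one such block. By the first inequality and Lemma~\ref{lem:frame}, at least $|B|/\Lambda$ atoms $u'$ of $B$ satisfy $|u'^TA_te_j|\ge\sigma/(4\sqrt k)\ge\tau$. These are $S_t$-neighbors of $e_j$.

We claim that at least $|B|/(16\Lambda)$ atoms of $B$ lie in $F$. For each round $t'$, the quantity
\[
R_{t'}=\sum_{i\in B\cap J}\min\{\rho_{i,t'},\bar\rho_i\}^2
\]
lies in $[0,\bar R]$. Its average over $t'$ is at least $\bar R/4$, by the definition of $\bar\rho_i$. Hence $R_{t'}\ge\bar R/8$ in at least $T/8$ rounds. In such a round, the $B\times J$ submatrix of $A_{t'}$ has squared Frobenius norm at least $\sigma^2|B|/8$. Lemma~\ref{lem:frame} then gives $|B|/\Lambda$ atoms $u$ of $B$ with
\[
\|(A_{t'}u)_J\|_2\ge\frac{\sigma}{4\sqrt8}\ge7\sqrt k\,\tau .
\]
By Lemma~\ref{lem:degree} and (b), they all have $h_{t'}(u)=1$. So the sum of $H_T(u)$ over the atoms of $B$ is at least $T|B|/(8\Lambda)$. Atoms outside $F$ contribute at most $4|B|L\le T|B|/(16\Lambda)$ to this sum, and each atom in $F$ contributes at most $T$. This proves the claim.

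Each block has at most $4|B|$ atoms. A single probe of round $t$ therefore produces a seed that reaches $j$ with probability at least
\[
\sum_B\frac{|B|}{\Lambda n}\cdot\frac{1}{64\Lambda}\ge\frac{k}{64\Lambda^2n}.
\]
All $m$ probes fail with probability at most $e^{-L^2/64}$. Take a union bound over $t$ and $j$. Since $L\ge100\ln(Nd)$ is large, the failure probabilities for (b), (c) and (d) sum to less than $0.001$.
\end{proof}

The next two lemmas assume the events of Lemma~\ref{lem:events}. Together they prove the first part of Proposition~\ref{prop:screen}.

\begin{lemma}\label{lem:size}
$|U|\le k^2/L$.
\end{lemma}
\begin{proof}
Let $E_t$ be the set of $j\notin J$ with $h_t(e_j)=0$ and $|(\mu_{S_t})_j|>C_3\delta/\sqrt k$. Suppose that $E_t$ contains a set $V$ of size $k$. By (b) and Lemma~\ref{lem:degree}, every column of $(A_t)_V$ has norm less than $7\sqrt k\,\tau$, so $\|(A_t)_V\|_2\le7k\tau$. But $\mu_V=0$ and $\|(\mu_{S_t})_V\|_2>C_3\delta$, contradicting~\eqref{eq:cert}. Hence $|E_t|<k$.

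Consider a coordinate $j\notin J\cup\bigcup_tE_t$ with $e_j\notin F$. It is nominated for its empirical mean only when $h_t(e_j)=1$, which happens fewer than $L$ times. By (c), it is reached at most $L+T/10$ times. Since $2L+T/10<T/4$, it is not in $U$. Therefore $|U|\le1000K+k+Tk\le k^2/L$.
\end{proof}

\begin{lemma}\label{lem:mass}
$\|\mu_{J\setminus U}\|_2\le\sqrt8\,C_3\delta$.
\end{lemma}
\begin{proof}
Let $V_t$ be the set of $j\in J$ that are not nominated in round $t$ and satisfy $\rho_{j,t}\le\bar\rho_j$. Row $i$ of $(A_t)_{V_t}$ has norm at most $\bar\rho_i$. By (d), inequality~\eqref{eq:reach} fails for every $j\in V_t$. Lemma~\ref{lem:norm} thus gives
\[
\|(A_t)_{V_t}\|_2\le2\sqrt{3k}\,\sigma\le280k\tau .
\]
By~\eqref{eq:cert}, $\|(\mu_{S_t}-\mu)_{V_t}\|_2\le C_3\delta$. No coordinate of $V_t$ is nominated, so also $\|(\mu_{S_t})_{V_t}\|_2\le C_3\delta$. Hence $\|\mu_{V_t}\|_2\le2C_3\delta$.

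A coordinate $j\in J\setminus U$ is nominated in fewer than $T/4$ rounds, and it has $\rho_{j,t}>\bar\rho_j$ in fewer than $T/4$ rounds. It therefore lies in at least $T/2$ of the sets $V_t$. We conclude that
\[
\frac T2\|\mu_{J\setminus U}\|_2^2\le\sum_t\|\mu_{V_t}\|_2^2\le4TC_3^2\delta^2 . \qedhere
\]
\end{proof}

\subsection{Running Time}

We now prove the time bound in Proposition~\ref{prop:screen}. The term $R=1$ shows that~\eqref{eq:time} is at least $Nd$. A matrix product whose dimensions grow by powers of $L$ splits into $L^{O(1)}$ products of the original shape.

\paragraph{Access to Entries.}
Fast transforms give all values $u\cdot x_i$ in time $\Ot(Nd)$, and we store them by atom. Finding $S_0$ and the means $\mu_{S_t}$ also takes time $\Ot(Nd)$.

Given $S$ and two lists of $n_1$ and $n_2$ atoms, all entries $u^TA_Su'$ between the lists can be computed in time $\Ot(\MM(n_1,N,n_2))$. To do so, center the stored values over $S$, multiply the two resulting matrices, divide by $|S|-1$, and subtract $u\cdot u'$. For a given $u$, all nonzero values $u\cdot u'$ come from atoms within one block of size $k$. Fast transforms find them in time $\Ot(k)\le\Ot(N)$.

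In particular, $H_t$ can be evaluated on any $m$ atoms using at most $T$ products of shape $m\times N\times m$. This takes time $\Ot(\MM(d/k,N,d/k))$.

\paragraph{Steps of the Filter.}
A step at scale $s$ computes $(a/2^s)\times(n/2^s)$ entries. Its test has at most $ac/4^s$ nonzero entries, so scoring all pairs of a matching takes time $\Ot(Nk^2/4^s)$. This is $\Ot(Nd/2^s)$ because $k^2<dL$. Apart from drawing its rows, the step therefore costs $\Ot(\MM(k/2^s,N,d/2^s))$. The expected number of steps at scale $s$ in one call is at most $Z2^s/c=2^sL^{22}$. Summing over the scales and the $T$ calls gives the second term of~\eqref{eq:time}.

\paragraph{Drawing Rows.}
In each call we read a fresh stream of independent uniform atoms. A step continues reading until it has seen $a/2^s$ distinct members of $P^{(\ell)}$. Since $|P^{(\ell)}|\ge K\ge2a$, it reads at most $2an/(2^sK)$ atoms in expectation. The whole call thus reads $\Ot(an/K)=\Ot(d/k)$ atoms in expectation. We generate the stream in chunks of $m$ atoms and evaluate $H_{t-1}$ on each chunk at once. The expected number of chunks is $\Ot(1)$, which gives the first term of~\eqref{eq:time}.

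\paragraph{Seeds.}
Testing the probes of a round for membership in $F$ takes one evaluation of $H_T$ on $m$ atoms. The first atom of a probe is uniform in $\cD$. By Lemma~\ref{lem:persistent}, the expected number of seeds in a round is at most $2Km/n=2kL^{10}$. We compute their entries against all $e_j$ in groups of $k$ seeds, at expected cost $\Ot(\MM(k,N,d))$.

This completes the proofs of Proposition~\ref{prop:screen} and Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
When $d\le k^2/L$ the time is $\Ot(Nd)$, so assume $k^2<dL$. For $1\le R\le k$, put $x=k/R$. Then $x^2\le N$ and $x^2\le Ld/R$. A product of shape $x\times N\times(d/R)$ therefore splits into $\Ot(Nd/(Rx^4))$ products of shape $x\times x^2\times x^2$. By Fact~\ref{fact:mm}, the second term of~\eqref{eq:time} is $\Ot(Nd^{1+\zeta})$.

Next, Fact~\ref{fact:mm} with $t=\max\{1/2,\,2\kappa/(1-\kappa)\}$ gives
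\[
\MM(d^{1-\kappa},d^{2\kappa},d^{1-\kappa})=O(d^{f(\kappa)+\zeta})\qquad\text{for }\kappa\le\kappa_0 .
\]
In this range $f(\kappa)\ge1+2\kappa$, with equality at $\kappa_0$ because $(1-\kappa_0)^2=8\kappa_0^2$. This proves (ii) for $\kappa\le\kappa_0$.

If $k\ge d^{\kappa_0}$, then $d/k\le d^{1-\kappa_0}$ and $N\ge d^{2\kappa_0}$. Split the inner dimension into $O(N/d^{2\kappa_0})$ pieces of length about $d^{2\kappa_0}$. Each costs $O(d^{1+2\kappa_0+\zeta})$. This proves (i) and the rest of (ii).
\end{proof}

\section{A Statistical Query Lower Bound}\label{sec:sq}

The oracle $\mathrm{VSTAT}(N)$ of~\cite{FGRVX17} receives a function $\varphi:\R^d\to[0,1]$. Writing $p=\E_D\varphi$, it may return any value within $\max\{1/N,\sqrt{p(1-p)/N}\}$ of $p$. We construct contaminated Gaussians in which every single coordinate is exactly standard normal. A query can then detect the mean only through products of two or more coordinates of its support.

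\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Let $D_0=\cN(0,I)$, and write $\E_0$ and $\Var_0$ for moments under $D_0$. Set
\[
\eta=\eps/2,\qquad \nu=\Delta/\sqrt k,\qquad b=\eta/\nu,\qquad \chi(y)=y\,\mathbf 1\{|y|\le b\}.
\]
The hypothesis on $k$ gives $b^2\ge25\ln(1/\eps)$. Let $z$ equal $1$ with probability $1-\eta$, and $-(1-\eta)/\eta$ with probability $\eta$. Then $\E z=0$, $\E z^2\le1/\eta$ and $|z|\le1/\eta$. Hence $|\E z^r|\le\eta^{1-r}$ for $r\ge2$.

Choose $\mu$ with a uniformly random support of size $k$ and independent uniform entries $\pm\nu$ on that support. Define $D_\mu$ by
\[
\frac{dD_\mu}{dD_0}(x)=\E_z\prod_{i=1}^d\big(1+z\mu_i\chi(x_i)\big).
\]
Every factor is nonnegative and has mean $1$, so this is a probability density.

We first check that $D_\mu$ is a valid input. Let $P_\mu$ be its component with $z=1$. On a coordinate of the support, the density ratio of $P_\mu$ is at least $1/2$. So the $\chi^2$-divergence of the corresponding marginal of $\cN(\mu,I)$ from that of $P_\mu$ is at most
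\begin{align*}
2\,\E_{y\sim\cN(0,1)}\big(e^{\nu y-\nu^2/2}-1-\nu\chi(y)\big)^2
&\le4(e^{\nu^2}-1-\nu^2)+4\nu^2\,\E\big[y^2\mathbf 1\{|y|>b\}\big]\\
&\le4\nu^4+10\nu^2e^{-b^2/4}.
\end{align*}
The Kullback--Leibler divergence is at most the $\chi^2$-divergence and is additive over coordinates. Therefore
\[
\mathrm{KL}\big(\cN(\mu,I)\,\|\,P_\mu\big)\le4\Delta^4/k+10\eps^6\le\eps^2/2 .
\]
By Pinsker's inequality, $\dtv(D_\mu,\cN(\mu,I))\le\eta+\eps/2=\eps$.

Now fix a query $\varphi$, and let $p_0=\E_0\varphi$ and $p_\mu=\E_{D_\mu}\varphi$. For nonempty $V\subseteq[d]$, put $\widehat\varphi_V=\E_0[\varphi(x)\prod_{i\in V}\chi(x_i)]$. These products of $\chi$ are orthogonal, have mean zero, and have norm at most $1$. Bessel's inequality gives $\sum_V\widehat\varphi_V^2\le\Var_0\varphi$. Since $\E z=0$,
\[
p_\mu-p_0=\sum_{|V|\ge2}\E\big[z^{|V|}\big]\,\widehat\varphi_V\prod_{i\in V}\mu_i .
\]
When we square and average over $\mu$, the random signs cancel all cross terms. Moreover, $\E_\mu\prod_{i\in V}\mu_i^2\le(\nu^2k/d)^{|V|}=(\Delta^2/d)^{|V|}$. As $\Delta^2\le\eta^2d$, we obtain
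\begin{equation}\label{eq:second}
\E_\mu(p_\mu-p_0)^2\le\max_{r\ge2}\ \eta^2\Big(\frac{\Delta^2}{\eta^2d}\Big)^r\Var_0\varphi=\frac{4\Delta^4}{\eps^2d^2}\Var_0\varphi .
\end{equation}

Suppose that $p_0$ is not a legal answer for $D_\mu$, and let $\xi=|p_\mu-p_0|$. Then $\xi>1/N$ and $N\xi^2>p_\mu(1-p_\mu)\ge p_0(1-p_0)-\xi$. It follows that $2N\xi^2>p_0(1-p_0)\ge\Var_0\varphi$. By~\eqref{eq:second} and Markov's inequality, this happens with probability at most $8N\Delta^4/(\eps^2d^2)$ over $\mu$.

Let the oracle answer $p_0$ whenever that is legal. Fix the coins of the algorithm, and consider the run in which every query is answered by its value $p_0$. Neither the queries nor the output of this run depend on $\mu$. The actual run differs from it with probability at most $8qN\Delta^4/(\eps^2d^2)$. A fixed output is at distance less than $\Delta$ from at most one of $\mu$ and $-\mu$. Averaging over the coins gives
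\[
\frac23\le\frac12+\frac{8qN\Delta^4}{\eps^2d^2},
\]
which is the claimed bound.
\end{proof}

\section{Conclusion}

Robust sparse mean estimation does not require the whole covariance matrix, even at the sample size conjectured to be optimal for efficient algorithms. About $d^2/k^2+dk$ entries in a suitable dictionary suffice. This gives subquadratic time for constant $\eps$ and $k=d^\kappa$ with $0<\kappa<1/2$, and almost linear time for $k\ge d^{0.262}$.

Several questions remain. For $k=d^{o(1)}$ our bound is $d^{2-o(1)}$, and by Theorem~\ref{thm:sq} a truly subquadratic algorithm at this sample size would have to leave the SQ model. The gap between the thresholds $d^{1/4}$ and $d^{0.262}$ for almost linear time would close if $\MM(x,x^{2/3},x)=x^{2+o(1)}$. Our polylogarithmic factors are large, so the results are asymptotic and we make no claim about practical speed. Finally, we have not treated robust sparse PCA, the second problem studied in~\cite{DKKPS19}.

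\appendix
\section{Proof of Lemma~\ref{lem:good}}\label{app:good}

We use three standard Gaussian bounds (see, e.g.,~\cite{Ver18}). Let $y_1,\dots,y_g$ be independent standard Gaussian vectors in $\R^r$, and let $x\ge1$. For a fixed matrix $G$, with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:quad}
\Big|\sum_i\big(y_i^TGy_i-\mathrm{tr}\,G\big)\Big|=O\big(\|G\|_F(\sqrt{gx}+x)\big).
\end{equation}
If $x\ge r$, then with probability at least $1-4e^{-x}$,
\begin{equation}\label{eq:vec}
\Big\|\sum_iy_i\Big\|_2=O(\sqrt{gx}),\qquad\Big\|\sum_i(y_iy_i^T-I)\Big\|_2=O(\sqrt{gx}+x).
\end{equation}
Each failure probability below is at most $10^{-4}$, because $d\ge k\ge L^{40}$ is large.

\paragraph{Proof of (i).}
Atoms have norm at most $1$, so the condition fails with probability at most $2Nne^{-L/2}$.

\paragraph{Proof of (ii).}
The matrix $A^*+I$ is distributed as the average of $y_iy_i^T$ over $N-1$ independent standard Gaussian vectors. Apply~\eqref{eq:quad} with $G=uu'^T$ and $x=10\ln d$, and take a union bound over the $n^2\le d^4$ pairs of atoms. All entries are then $O(\sqrt{\ln(d)/N})$, which is at most $\lambda/k$ for large $C_2$.

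\paragraph{Proof of (iii).}
Let $\Phi_b$ be the matrix whose rows are the atoms of all blocks of size $b$. Its columns are orthonormal. Fix a matching $\cM$, a subset $W\subseteq\cM$ of size $g$, and an integer $r$. Fix also an array $\beta$ with at most $r$ nonzero entries, each equal to $\pm1$, whose rows all come from one $\Phi_b$ and whose columns all come from one $\Phi_{b'}$.

For $p=\{i,i'\}\in W$, the vectors $y_p=(X_i-X_{i'})/\sqrt2$ are independent standard Gaussians. We have $\beta[\psi_p^*]=y_p^TGy_p-\mathrm{tr}\,G$, where $G=\Phi_b^T\beta\Phi_{b'}$ satisfies $\|G\|_F\le\sqrt r$. Put
\[
x=10\big(r\ln d+g\ln(eN/g)\big)\ge g .
\]
By~\eqref{eq:quad}, $|\sum_{p\in W}\beta[\psi^*_p]|=O(\sqrt r\,x)$ except with probability $2e^{-x}$.

There are fewer than $N$ matchings, at most $(eN/g)^g$ sets $W$ in each, and at most $(2n^2+1)^r\le d^{5r}$ arrays. The total failure probability is at most
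\[
2N\sum_{r\ge1}d^{-5r}\sum_{g=1}^{N}(eN/g)^{-9g},
\]
which is negligible since $(eN/g)^g\ge eN$.

Now let $\beta$ be arbitrary, and split it into at most $L^2$ parts $\beta^{b,b'}$ according to the two block sizes. The set of arrays with $\|\cdot\|_1\le r$ and $\|\cdot\|_\infty\le1$ is the convex hull of the $\{0,\pm1\}$-arrays with at most $r$ nonzero entries. Hence
\[
\Big|\sum_{p\in W}\beta^{b,b'}[\psi_p^*]\Big|\le O(\sqrt r\,x)\Big(\frac{\|\beta^{b,b'}\|_1}{r}+\|\beta\|_\infty\Big).
\]
Summing over the parts proves (iii), with $C_1$ an absolute constant.

\paragraph{Proof of (iv).}
Let $r=k^2/L$. Since $L\ge\ln(1/\eps)$, we have $r\ln d\le\delta^2N\le\lambda N$. There are at most $d^{2r}$ sets $V$ of size at most $r$.

Apply~\eqref{eq:vec} to all $N$ vectors $(X_i-\mu)_V$ with $x=10r\ln d$, and take a union bound over $V$. The two sums are $O(\delta N)$ and $O(\delta N)\le O(\lambda N)$, respectively.

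Next, there are $e^{O(\lambda N)}$ index sets of size at most $\lceil C_0\eps N\rceil$. Apply~\eqref{eq:vec} to each of them and each $V$, with $x$ a large constant multiple of $\lambda N$. The two sums are $O(\sqrt{\eps\lambda}\,N)=O(\delta N)$ and $O(\lambda N)$.

Finally, if weights $w_i\in[0,1]$ have total at least $(1-C_0\eps)N$, then $(1-w_i)_i$ is a convex combination of indicator vectors of such index sets. Subtracting from the full sums shows that the weighted averages in the definition of stability have norms $O(\delta)$ and $O(\lambda)=O(\delta^2/\eps)$. This proves (iv) and the lemma. \qed

\end{document}
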